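\documentclass[12pt]{amsart}

\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Polishability of $C^{k+AC}$ diffeomorphism groups]{A short proof of Polishability for groups of $C^{k+AC}$ diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen proved that for every $k\geq 1$, the orientation-preserving $C^k$ diffeomorphisms of the interval or the circle with absolutely continuous $k$-th derivative form a Polish group. We give a short elementary proof. It rests on one lemma about the operation $a\cdot(u\circ g)$ and one formula for the second derivative of $f\circ g^{-1}$, which is the same for every $k$.
\end{abstract}

\maketitle

\section{Introduction}

Which smoothness conditions between $C^k$ and $C^{k+1}$ give rise to Polish groups of diffeomorphisms? This note concerns the condition of absolute continuity. For an integer $k\geq 1$, and for $M$ the interval $I=[0,1]$ or the circle $\mathbb{S}^1$, put
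\[
\Diff_+^{k+AC}(M)=\{f\in\Diff_+^k(M): f^{(k)}\text{ is absolutely continuous}\}.
\]

Solecki \cite{solecki} found a Polish group topology on the group of increasing homeomorphisms $f$ of $I$ for which $f$ and $f^{-1}$ are absolutely continuous, and Herndon \cite{herndon} treated its analogue on the circle. Other conditions behave differently. There is no Polish group topology on the bi-Lipschitz group $\Homeo_+^{Lip}(I)$ or on the H\"older groups $\Diff_+^{1+\epsilon}(I)$, by work of Cohen and Kallman \cite{cohen_kallman}. Cohen \cite{cohen} showed the same for the bounded variation group $\Diff_+^{1+BV}(M)$. The main theorem of \cite{cohen}, which is independent of that negative result, is the one we reprove here.

\begin{thm}[Cohen; see Theorem \ref{thm_main}]\label{thm_intro}
For all $k\geq 1$ and $M\in\{I,\mathbb{S}^1\}$, there is a Polish group topology on $\Diff_+^{k+AC}(M)$ which strictly refines the $C^k$ topology, and which induces on $\Diff_+^{k+1}(M)$ a topology strictly coarser than the $C^{k+1}$ topology.
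\end{thm}

The difficulty lies in the continuity of the group operations. The proof in \cite{cohen} begins by expanding the $(k+1)$-st derivatives of an inverse and of a composite. It handles inversion by combining a measure-theoretic lemma of Solecki, Egorov's theorem, a diagonal argument, and a criterion for passing from pointwise to $L^1$ convergence. It then checks that translations are continuous, and invokes a theorem of Montgomery \cite{montgomery} to get joint continuity of multiplication.

We need none of these steps. Whatever the value of $k$, we differentiate $f\circ g^{-1}$ just twice. The result is a sum of two terms of the form $a\cdot(u\circ g^{-1})$, where $u$ is $f''$ or $g''$ and the coefficient $a$ is already controlled by the $C^k$ topology. The derivative of such a term is again a sum of two such terms, so a short induction reduces everything to the density of continuous functions in $L^1$. Closure under the group operations, continuity of inversion, and joint continuity of multiplication all follow at once.

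Our contribution is this reduction, and its ingredients have precedents. The metric, and the reason it defines a Polish space, are taken from \cite{cohen}. The base case of our induction is the classical proof that translation is continuous in $L^1$. A version of it for a fixed function is \cite[Lemma 3.3]{cohen}, where it is applied only in the study of bounded variation; see also Eynard-Bontemps and Navas \cite[Lemma 3.3 and Appendix 4]{eynard_navas}. Induction on the number of derivatives is a standard method for the $L^2$-based Sobolev diffeomorphism groups of Ebin and Marsden \cite{ebin_marsden}; see Inci, Kappeler and Topalov \cite{ikt}. That theory does not cover $L^1$, and it relies on product and quotient estimates in Sobolev spaces which we can do without. Finally, our formula for $(f\circ g^{-1})''$ is a form of the familiar cocycle identity for $f''/f'$, which is used to study $\Diff_+^{1+AC}(M)$ in \cite{cohen_distortion}.

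Section 2 fixes notation, and Section 3 contains the proof.

\section{Preliminaries and notation}

We treat both choices of $M$ together. Real functions on $\mathbb{S}^1=\mathbb{R}/\mathbb{Z}$ are identified with $1$-periodic functions on $\mathbb{R}$. The derivatives of a circle diffeomorphism are those of any lift to $\mathbb{R}$, so they are real functions on $\mathbb{S}^1$. We write $\|u\|$ for the uniform norm, $\|u\|_{L^1}=\int_0^1|u|$, and $d_M$ for the usual distance on $M$. The space $C^j(M)$ carries the norm $\sum_{i=0}^j\|u^{(i)}\|$, for which multiplication is continuous.

The $C^k$ topology on $\Diff_+^k(M)$ is given by the metric
\[
d_{C^k}(f,g)=\sup_{x\in M}d_M(f(x),g(x))+\sum_{i=1}^k\|f^{(i)}-g^{(i)}\|.
\]
Like \cite{cohen}, we start from the classical fact that this topology makes $\Diff_+^k(M)$ a Polish group.

\section{Polishability in class $C^{k+AC}$}

A continuous function $u$ on $M$ belongs to the space $AC(M)$ of absolutely continuous functions exactly when there is $w\in L^1(M)$ with $u(x)-u(0)=\int_0^x w$ for all $x\in I$. In that case $u'=w$ almost everywhere. We use the following textbook facts (see \cite[Chapter 3]{leoni} and \cite[Chapters 3 and 7]{rudin}).
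\begin{itemize}
\item $L^1(M)$ is a separable Banach space in which $C(M)$ is dense.
\item If $w\in L^1(M)$ and $g\in\Diff_+^1(M)$, then $w\circ g$ is a well-defined element of $L^1(M)$, and $\int_0^1(w\circ g)g'=\int_0^1 w$.
\item $AC(M)$ contains $C^1(M)$ and is closed under products, reciprocals of positive functions, and precomposition with elements of $\Diff_+^1(M)$. The product and chain rules hold almost everywhere.
\end{itemize}

Let $W^0=L^1(M)$, and for $j\geq 1$ let $W^j$ be the Sobolev space of those $u\in C^{j-1}(M)$ with $u^{(j-1)}\in AC(M)$. We give $W^j$ the norm $\|u\|_{W^j}=\sum_{i=0}^j\|u^{(i)}\|_{L^1}$. Identifying functions which agree almost everywhere, we have for $j\geq1$
\begin{equation}\label{eq_W}
\begin{gathered}
u\in W^j\iff u\in AC(M)\text{ and }u'\in W^{j-1},\\
\|u\|_{W^j}=\|u\|_{L^1}+\|u'\|_{W^{j-1}}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lemma_T}
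For each $j\geq 0$, the formula $T(u,a,g)=a\cdot(u\circ g)$ defines a continuous map
\[
T:W^j\times C^j(M)\times\Diff_+^{j+1}(M)\rightarrow W^j.
\]
\end{lemma}

\begin{proof}
First let $j=0$. The map $T$ is linear in $u$, and a change of variables gives $\|T(u,a,g)\|_{L^1}\leq\|a/g'\|\,\|u\|_{L^1}$. Suppose $(u_n,a_n,g_n)\to(u,a,g)$. Then $a_n/g_n'\to a/g'$ uniformly, so these functions have a common bound $K$. For any $v\in C(M)$ we get
\begin{multline*}
\|T(u_n,a_n,g_n)-T(u,a,g)\|_{L^1}\\
\leq K\|u_n-v\|_{L^1}+\|T(v,a_n,g_n)-T(v,a,g)\|+K\|v-u\|_{L^1}.
\end{multline*}
The middle term tends to $0$ because $v$ is uniformly continuous. So the upper limit of the left side is at most $2K\|u-v\|_{L^1}$, which can be made arbitrarily small by the choice of $v$.

Now let $j\geq 1$, and assume the lemma for $j-1$. The function $T(u,a,g)$ is absolutely continuous, and
\[
T(u,a,g)'=T(u,a',g)+T(u',ag',g).
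\]
Both triples on the right lie in $W^{j-1}\times C^{j-1}(M)\times\Diff_+^j(M)$ and depend continuously on $(u,a,g)$. Hence $T(u,a,g)'$ lies in $W^{j-1}$ and varies continuously there. By the case $j=0$, $T(u,a,g)$ itself varies continuously in $L^1(M)$. The lemma follows from \eqref{eq_W}.
\end{proof}

Following \cite{cohen}, we equip $\Diff_+^{k+AC}(M)$ with the metric
\[
d(f,g)=d_{C^k}(f,g)+\|f^{(k+1)}-g^{(k+1)}\|_{L^1}.
\]

\begin{thm}\label{thm_main}
The metric $d$ makes $G=\Diff_+^{k+AC}(M)$ a Polish group. Its topology is strictly finer than the $C^k$ topology on $G$, and strictly coarser than the $C^{k+1}$ topology on $\Diff_+^{k+1}(M)$.
\end{thm}

\begin{proof}
\textit{The space is Polish.} The map $f\mapsto(f,f^{(k+1)})$ is a homeomorphism of $G$ onto the set of pairs $(f,w)\in\Diff_+^k(M)\times L^1(M)$ such that
\[
f^{(k)}(x)-f^{(k)}(0)=\int_0^x w\quad\text{for all }x\in I.
\]
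For each $x$, both sides are continuous in $(f,w)$. So this set is a closed subset of a Polish space, and is therefore Polish.

\medskip
\noindent\textit{The group operations.} By \eqref{eq_W}, an element $f$ of $\Diff_+^k(M)$ belongs to $G$ if and only if $f'\in AC(M)$ and $f''\in W^{k-1}$. Also, for $f,g\in G$,
\[
\|f^{(k+1)}-g^{(k+1)}\|_{L^1}\leq\|f''-g''\|_{W^{k-1}}\leq d(f,g).
\]
Thus $f_n\to f$ in $G$ if and only if $f_n\to f$ in $\Diff_+^k(M)$ and $f_n''\to f''$ in $W^{k-1}$.

Given $f,g\in G$, put $\gamma=g^{-1}$ and $h=f\circ g^{-1}$. Then $h'=(f'/g')\circ\gamma$ is absolutely continuous, and differentiating $f=h\circ g$ twice gives
\[
f''=(h''\circ g)(g')^2+(h'\circ g)g''
\]
almost everywhere. Compose with $\gamma$ and use $g'\circ\gamma=1/\gamma'$ to obtain
\begin{equation}\label{eq_h}
h''=T\bigl(f'',(\gamma')^2,\gamma\bigr)-T\bigl(g'',h'(\gamma')^2,\gamma\bigr).
\end{equation}
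Since $\Diff_+^k(M)$ is a topological group, $\gamma$ and $h$ vary continuously in $\Diff_+^k(M)$ with $(f,g)$. So the coefficients $(\gamma')^2$ and $h'(\gamma')^2$ vary continuously in $C^{k-1}(M)$. Applying Lemma \ref{lemma_T} with $j=k-1$ to \eqref{eq_h}, we see that $h''$ lies in $W^{k-1}$ and varies continuously there with $(f,g)\in G\times G$. Hence $(f,g)\mapsto f\circ g^{-1}$ maps $G\times G$ continuously into $G$. As $\id\in G$, this says that $G$ is a topological group.

\medskip
\noindent\textit{Comparison of topologies.} We have $d_{C^k}\leq d$ on $G$ and $d\leq d_{C^{k+1}}$ on $\Diff_+^{k+1}(M)$, so only strictness remains. Fix a nonzero $C^\infty$ function $\phi$ on $\mathbb{R}$ with compact support in $(0,1)$ and $\|\phi'\|<1$. It is not a polynomial, so $\phi^{(k+1)}\neq0$. For integers $1\leq m\leq n$, let
\[
f_{n,m}(x)=x+n^{-k-1}\sum_{i=0}^{m-1}\phi(nx-i)\qquad(x\in I).
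\]
The summands have disjoint supports in $(0,1)$. So $f_{n,m}$ has positive derivative and is the identity near $0$ and $1$, and it defines a $C^\infty$ diffeomorphism of $M$. Moreover $d_{C^k}(f_{n,m},\id)=O(1/n)$ uniformly in $m$, while
\[
\|f_{n,m}^{(k+1)}\|_{L^1}=\frac{m}{n}\,\|\phi^{(k+1)}\|_{L^1}
\quad\text{and}\quad
\|f_{n,m}^{(k+1)}\|=\|\phi^{(k+1)}\|.
\]
As $\id^{(k+1)}=0$, it follows that $f_{n,n}\to\id$ for $d_{C^k}$ but not for $d$, and that $f_{n,1}\to\id$ for $d$ but not for $d_{C^{k+1}}$.
\end{proof}

\end{document}
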